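\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\x}{\times}
\newcommand{\cs}{\mathbin{\#}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\step}[1]{\medskip\noindent\underline{\smash{\textsl{#1}}}\,\ }

\begin{document}

\title[K\"ahler domination]{K\"ahler domination of simply-connected manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every closed simply-connected $6$-manifold receives a map of non-zero degree from a simply-connected smooth projective threefold. More generally, a closed simply-connected manifold of even dimension and rational cup length at most three is dominated by a K\"ahler manifold if and only if it is formal. We also show that products of surfaces do not suffice in dimension $6$, which completes the answer to a question of Crowley and L\"oh.
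\end{abstract}

\maketitle

\section{Introduction}

A closed oriented manifold \emph{dominates} another one of the same dimension if it maps to it with non-zero degree. The subject of this note is the question

\smallskip
\noindent\textit{``Which closed manifolds are dominated by compact K\"ahler manifolds?''}
\smallskip

\noindent It goes back to Carlson and Toledo \cite{CT}, who proved that a closed locally symmetric space of non-compact type is dominated by a K\"ahler manifold only if it is locally Hermitian. By contrast, every closed oriented manifold of even dimension is dominated by a symplectic one \cite{FP}.

For simply-connected targets the answer depends on the dimension. In dimension $4$ they are all dominated by products $T^2\x\Sigma_g$, as shown by Kotschick and L\"oh \cite[Proposition 7.1]{KL}. Auckly, Baykur, Casals, Kolay, Lidman and Zuddas \cite{ABCKLZ} improved this map to an explicit branched covering. From dimension $8$ on there is an obstruction. Compact K\"ahler manifolds are formal \cite{DGMS,Sullivan}, and a manifold dominated by a formal manifold is formal, by a theorem of Milivojevi\'c, Stelzig and Zoller \cite{MSZ} (for triple Massey products see already Taylor \cite{Taylor}). This obstruction vanishes on simply-connected $6$--manifolds, and to our knowledge their case had remained undecided. We settle it as part of the following result.

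\begin{theorem}\label{thm1}
Let $M$ be a closed simply-connected formal manifold of dimension $n\geq 6$, in which every product of four rational cohomology classes of positive degree vanishes. Then there are a simply-connected smooth complex projective threefold $Y$ and a map $Y\x T^{n-6}\to M$ of non-zero degree.

In particular, every closed simply-connected $6$--manifold is dominated by a simply-connected smooth projective threefold.
\end{theorem}

For even $n$, the manifold $Y\x T^{n-6}$ is a smooth projective variety. So in cup length at most three, formality is the only obstruction to K\"ahler domination of a simply-connected manifold. This determines the exact range in which connectivity alone guarantees it.

\begin{corollary}\label{cor}
Let $k\geq 2$ and let $n\geq 2$ be even. Every closed $(k-1)$--connected $n$--manifold is dominated by a compact K\"ahler manifold if and only if $n\leq 4k-2$.
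\end{corollary}

\noindent Indeed, for $n\leq 4k-2$ such a manifold is formal by Miller's theorem \cite{Miller}, and its fourfold products vanish for degree reasons. Thus Theorem~\ref{thm1} applies when $n\geq 6$, while $n=4$ was recalled above and $n=2$ is trivial. For every $n\geq 4k-1$ there are non-formal closed $(k-1)$--connected $n$--manifolds \cite{DR}, and these are not K\"ahler dominated by \cite{MSZ}.

In view of dimension $4$, one may hope to take for $Y$ a product of three surfaces. Representing homology classes by products of surfaces is the basis of Gromov's \emph{surface semi-norm} \cite[5.34]{Gromov}, which is infinite on any class that is not a linear combination of classes so represented. Crowley and L\"oh asked whether this semi-norm vanishes on all simply-connected spaces, and proved that it does in degrees $2$ and $4$ \cite[Question 2.5, Proposition 4.5]{CL}. The non-formal manifolds above give a negative answer in even degrees at least $8$. In the remaining degree the answer is negative for a different reason.

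\begin{theorem}\label{thm2}
There is a closed simply-connected $6$--manifold which is not dominated by any product of three closed surfaces. In particular, the surface semi-norm of its fundamental class is infinite.
\end{theorem}

The strategy for Theorem~\ref{thm1} resembles the first two steps of \cite{ABCKLZ}. There, branched coverings are used to stabilize a $4$--manifold, and then to pair each unwanted summand with one of opposite sign, so that the two dissolve. Here the unwanted terms are curve classes in a threefold. It is easy to find a threefold with a prescribed cubic form on a subspace of $H^2$, but the products of these classes in $H^4$ will not satisfy the relations of $M$. A branched covering supplies new classes whose squares are positive curve classes, and blow-ups supply classes whose squares are negative ones. In pairs, they cancel the errors. Unlike \cite{ABCKLZ}, we obtain only a map of non-zero degree and not a branched covering of $M$.

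\section{Proof of Theorem \ref{thm1}}

Manifolds are smooth, connected and oriented, and cohomology has rational coefficients. A \emph{threefold} is a smooth connected complex projective variety of dimension three. We omit pull-back maps from the notation. By Poincar\'e duality, an identity in $H^4$ of a threefold can be checked by pairing with $H^2$, and we do so repeatedly.

\subsection{Preliminaries}
We begin with the algebras to be realized.

\begin{definition}
Let $V$ and $U$ be finite-dimensional $\Q$--vector spaces, $V$ with a symmetric trilinear form $F$ and $U$ with a symplectic form. We denote by
\[
A(V,F,U)=\Q\oplus V\oplus U\oplus V^*\oplus\Q\,\omega_A
\]
the graded-commutative algebra with summands in degrees $0,2,3,4,6$ and products
\[
xx'=F(x,x',-),\qquad x\xi=\xi(x)\,\omega_A,\qquad uu'=\langle u,u'\rangle\,\omega_A,\qquad xu=0,
\]
for $x,x'\in V$, $\xi\in V^*$ and $u,u'\in U$.\hfill$\Box$
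\end{definition}

The cohomology of any closed simply-connected $6$--manifold has this form. To pass from algebras to maps we use the following known fact \cite[Theorem A]{BMSS} (see also \cite{Manin}). A formal simply-connected finite complex $X$ has positive weights and is therefore $0$--universal. Thus, if $M$ is a simply-connected finite complex with rationalization $M_\Q$, then for every map $g\colon X\to M_\Q$ there is a rational self-equivalence $f$ of $X$ such that $g\circ f$ lifts to $M$ up to homotopy.

\begin{lemma}\label{realize}
Let $M$ be a closed simply-connected formal $n$--manifold, $Y$ a simply-connected threefold, and $T=T^{n-6}$. Suppose there is a homomorphism of graded algebras
\[
H^*(M)\longrightarrow \Q\oplus\big(H^{>0}(Y)\otimes H^*(T)\big)
\]
which is non-zero in degree $n$. Then $Y\x T$ dominates $M$.
\end{lemma}

\begin{proof}
The finite complex $X=(Y\x T)/(\{\mathrm{pt}\}\x T)$ is simply-connected, and the collapse map identifies $H^*(X)$ with the algebra on the right. If $\mathcal M$ is the minimal model of $Y$, then $\Q\oplus(\mathcal M^{>0}\otimes H^*(T))$ is a model of $X$. Since $Y$ is formal, there is a quasi-isomorphism $\mathcal M\to H^*(Y)$, so $X$ is formal too.

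As both $X$ and $M$ are formal, the given homomorphism lifts to minimal models, and hence is induced by a map $g\colon X\to M_\Q$. A lift of $g\circ f$ as above is a map $X\to M$ which is non-zero on $H^n$. Compose it with $Y\x T\to X$.
\end{proof}

Next we recall the effect of a blow-up of a threefold $Z$ \cite[\S 4.6]{GH}; for the resulting changes of cubic forms compare \cite{OV}. The fundamental group is unchanged. The exceptional class is a new generator of $H^2$, and it pairs trivially with $H^4(Z)$. For the exceptional class $\Pi$ over a point, $\Pi w=0$ for $w\in H^2(Z)$, and $\int\Pi^3=1$. For the exceptional class $E$ over a smooth connected curve $C$ with normal bundle $N_C$,
\[
\int E^2w=-w\cdot C\quad (w\in H^2(Z)),\qquad \int E^3=-\deg N_C ,
\]
and $H^3$ gains a summand $H^1(C)$.

\begin{lemma}\label{blowup}
Let $C_1,\dots,C_t$ be disjoint smooth connected curves in a threefold $Z$, such that each $\deg N_{C_\beta}$ is a non-negative multiple of $4$. Then there are an iterated blow-up $Y\to Z$ and classes $e_1,\dots,e_t\in H^2(Y)$ such that
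\begin{enumerate}
\item $e_\beta^2=-[C_\beta]$, where $[C_\beta]\in H^4(Z)$, and $e_\beta e_\gamma=0$ for $\beta\neq\gamma$;
\item $e_\beta\, w=0$ for every $w\in H^2(Z)$ with $w\cdot C_\beta=0$;
\item $e_\beta\,\zeta=0$ for every $\zeta\in H^4(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Exceptional classes lying over different curves have disjoint supports, so it is enough to treat one curve $C$, with $\deg N_C=4m$. Blow up $m$ distinct points of $C$, with exceptional classes $\Pi_1,\dots,\Pi_m$. The strict transform of $C$ meets each exceptional plane once, and its normal bundle has degree $4m-2m=2m$. Blow it up, with exceptional class $E$, and put
\[
e=E-\Pi_1-\dots-\Pi_m .
\]
For $w\in H^2(Z)$ the formulas above give
\[
\int e^2w=-w\cdot C,\qquad \int e^2\,\Pi_j=-1+1=0,\qquad \int e^2E=-2m+2m=0 .
\]
These are also the pairings of $-[C]$, which proves (1). The class $ew$ pairs trivially with $H^2(Z)$ and with each $\Pi_j$, while $\int ewE=-w\cdot C$. This proves (2). Finally, (3) holds for every exceptional class.
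\end{proof}

We will also use the Lefschetz hyperplane theorem in the following form: a smooth ample divisor in a smooth projective fourfold is connected, and the inclusion induces isomorphisms on $\pi_1$ and $H^2$.

\subsection{The argument}
Fix $(V,F,U)$. In Steps 1--3 we construct a simply-connected threefold $Y$ and a homomorphism of graded algebras
\begin{equation}\label{goal}
\varphi\colon A(V,F,U)\longrightarrow H^*(Y)\qquad\text{with}\quad \varphi(\omega_A)\neq 0 .
\end{equation}
By Lemma~\ref{realize} this already settles dimension $6$. Step 4 reduces the general case to \eqref{goal}. Put $t=\dim\Sym^2V^*$.

\step{Step 1:} We first construct a threefold which carries the stabilizing classes.

Let $S\to\CP^2$ be the double covering branched along a smooth curve of degree $2d$, and let $h$ be the pull-back of the class of a line. The surface $S$ is simply-connected, $h$ is ample and base-point free, $h\cdot h=2$, and $p_g(S)=\binom{d-1}{2}$ (see \cite[V.22]{BHPV}). The intersection form on $h^\perp\subset H^2(S)$ has positive index $2p_g(S)$. Choose $d$ so that $2p_g(S)\geq t$. Then $h^\perp$ contains $t$ pairwise orthogonal rational classes of positive square.

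For $w\in H^2(S)$, write $w^{(1)},w^{(2)}$ for its pull-backs to $S\x S$. Let $\mathcal L$ be the ample, globally generated line bundle with first Chern class $D=h^{(1)}+h^{(2)}$, and let $B\subset S\x S$ be the zero set of a general section. Then $B$ is a simply-connected threefold with $H^2(B)=H^2(S)\oplus H^2(S)$.

For $a\in h^\perp$, put $\tilde a=a^{(1)}+a^{(2)}\in H^2(B)$. If $a,a'\in h^\perp$, $w\in H^2(S)$ and $i=1,2$, then
\[
\int_B\tilde a\,\tilde a'\,w^{(i)}=(a\cdot a')(w\cdot h),\qquad \int_B D^2\,w^{(i)}=6\,(w\cdot h).
\]
Hence $\tilde a\,\tilde a'=\frac16(a\cdot a')D^2$ and $\tilde aD^2=0$. We have found classes $a_1,\dots,a_t\in H^2(B)$ with
\begin{equation}\label{positive}
a_\beta^2=c_\beta D^2,\qquad a_\beta a_\gamma=0\quad(\beta\neq\gamma),\qquad a_\beta D^2=0,
\end{equation}
where $c_\beta>0$. Replacing $a_\beta$ by a multiple, we may later take $c_\beta$ as large as we wish.

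\step{Step 2:} We next realize the cubic form on a branched cover of $B$.

Cubes of linear forms span $\Sym^3V^*$. Moreover $\frac{p}{q}\,l^3=pq^2\,(l/q)^3$ and $-l^3=(-l)^3$. So, allowing repetitions, there are $l_1,\dots,l_r\in V^*$ with
\[
F(x,x',x'')=\sum_{i=1}^r l_i(x)\,l_i(x')\,l_i(x'').
\]
After adding pairs $l,-l$ to the list, we may assume that the $l_i$ span $V^*$. Choose $v_1,\dots,v_r\in V$ such that $\sum_i l_i(x)v_i=x$ for all $x\in V$.

Starting with $Z_0=B$, we build a tower of $3$--fold branched coverings $p_i\colon Z_i\to Z_{i-1}$, for $i=1,\dots,r$. Given $Z_{i-1}$, finite over $B$, the bundle $\mathcal L$ is ample and globally generated on it. Let $Z_i\subset Z_{i-1}\x\CP^1$ be the zero set of a general section of $\mathcal L\boxtimes\mathcal O(3)$. This is a smooth ample divisor. Its equation is a binary cubic whose coefficients are four general sections of $\mathcal L$. These have no common zero on a threefold, so the projection $p_i$ is finite of degree $3$. By the Lefschetz theorem, $Z_i$ is simply-connected and
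\[
H^2(Z_i)=H^2(Z_{i-1})\oplus\Q\,\eta_i,
\]
where $\eta_i$ is the point class of the $\CP^1$ factor. We have $\eta_i^2=0$ and $p_{i*}\eta_i=D$. So the class $y_i=3\eta_i-D$ satisfies
\begin{equation}\label{square}
p_{i*}y_i=0,\qquad y_i^2=-D^2-2Dy_i,\qquad p_{i*}y_i^2=-3D^2 .
\end{equation}

Put $Z=Z_r$ and $\nu=\int_Z D^3>0$. The class $D$ is ample on $Z$, and $H^2(Z)$ is spanned by $H^2(B)$ and $y_1,\dots,y_r$. Consider a product of three classes, each either in $H^2(B)$ or equal to some $y_j$. \emph{If some $y_i$ occurs exactly once, the product is zero.} To see this, let $j$ be the largest index which occurs. If $y_j$ occurs once, use $p_{j*}y_j=0$. If it occurs twice, then by \eqref{square} the integral is a multiple of $\int D^2y_i$, which vanishes by the first case. Together with \eqref{positive} and \eqref{square}, this rule yields
\begin{equation}\label{table}
y_iy_j=0\quad(i\neq j),\qquad a_\beta\,y_i=0,\qquad \int_Z Dy_i^2=-\nu,\qquad \int_Z y_i^3=2\nu .
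\end{equation}
For the second identity, the only pairing not covered by the rule is $\int a_\beta y_i^2=-\int a_\beta D^2=0$.

Define linear maps $\varphi_0\colon V\to H^2(Z)$ and $\psi\colon V^*\to H^4(Z)$ by
\[
\varphi_0(x)=\sum_i l_i(x)\,y_i,\qquad \psi(\xi)=-2D\sum_i\xi(v_i)\,y_i .
\]
By \eqref{table},
\begin{equation}\label{top}
\int_Z\varphi_0(x)\varphi_0(x')\varphi_0(x'')=2\nu F(x,x',x''),\qquad \int_Z\varphi_0(x)\psi(\xi)=2\nu\,\xi(x).
\end{equation}
So all products in the top degree are correct. The products in degree $4$ are not. By \eqref{square} and \eqref{table}, the error is
\begin{equation}\label{error}
\varphi_0(x)\varphi_0(x')-\psi\big(F(x,x',-)\big)=D\,\Delta(x,x'),
\end{equation}
where
\[
\Delta(x,x')=-\sum_i l_i(x)l_i(x')\,(D+2y_i)+2\sum_i F(x,x',v_i)\,y_i .
\]

\step{Step 3:} We now cancel the error. Let
\[
\mathcal N=\big\{\,\delta\in\operatorname{span}(D,y_1,\dots,y_r)\ :\ D\,\delta\,\varphi_0(x)=0\ \text{ for all }x\in V\,\big\}.
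\]
This space contains $D$, and by \eqref{top} and \eqref{error} it contains all the values of $\Delta$. Choose $\lambda_1,\dots,\lambda_t\in V^*$ whose squares form a basis of $\Sym^2V^*$. Then
\[
\Delta(x,x')=\sum_{\beta=1}^t\lambda_\beta(x)\lambda_\beta(x')\,\delta_\beta\qquad\text{with}\quad\delta_\beta\in\mathcal N .
\]

Each $\delta_\beta$ is the class of a $\Q$--divisor. Rescale the $a_\beta$ so that $\delta_\beta+c_\beta D$ is ample for every $\beta$. Choose an integer $k>0$ such that $kD$ and all the $k(\delta_\beta+c_\beta D)$ are first Chern classes of squares of very ample line bundles. Intersecting general members of the corresponding linear systems, we get disjoint smooth connected curves $C_1,\dots,C_t\subset Z$ with
\[
[C_\beta]=k^2D\,(\delta_\beta+c_\beta D).
\]
Both divisor classes cutting out $C_\beta$ are ample and divisible by $2$. Hence $\deg N_{C_\beta}$ is a positive multiple of $8$. We have $\varphi_0(x)\cdot C_\beta=0$, because $\delta_\beta+c_\beta D\in\mathcal N$. We also have $a_\gamma\cdot C_\beta=0$ for all $\gamma$, because $a_\gamma D^2=0$ and $a_\gamma y_i=0$.

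Let $Y\to Z$ and $e_1,\dots,e_t$ be given by Lemma~\ref{blowup}, and put
\[
z_\beta=a_\beta+\tfrac1k\,e_\beta\in H^2(Y).
\]
By that lemma, all products $a_\gamma e_\beta$ vanish. The positive and negative contributions to $z_\beta^2$ therefore add up to
\[
z_\beta^2=c_\beta D^2-D\,(\delta_\beta+c_\beta D)=-D\,\delta_\beta .
\]
The lemma, \eqref{positive} and \eqref{table} also give
\[
z_\beta z_\gamma=0\quad(\beta\neq\gamma),\qquad z_\beta\,\varphi_0(x)=0,\qquad z_\beta\,\psi(\xi)=0 .
\]
For $x\in V$ and $\xi\in V^*$, define
\[
\varphi(x)=\varphi_0(x)+\sum_\beta\lambda_\beta(x)\,z_\beta,\qquad \varphi(\xi)=\psi(\xi),
\]
and let $\varphi(\omega_A)$ be the class with integral $2\nu$. By \eqref{top} and \eqref{error},
\begin{align*}
\varphi(x)\varphi(x')&=\varphi_0(x)\varphi_0(x')-D\,\Delta(x,x')=\varphi(xx'),\\
\varphi(x)\varphi(\xi)&=\varphi_0(x)\psi(\xi)=\varphi(x\xi).
\end{align*}

It remains to define $\varphi$ on $U$. After blowing up one more smooth curve of large genus, we may assume $b_3(Y)\geq\dim U$; the identities above persist under pull-back. The intersection form on $H^3(Y)$ is symplectic, so there is a linear map $\varphi\colon U\to H^3(Y)$ with $\int\varphi(u)\varphi(u')=2\nu\langle u,u'\rangle$. Since $Y$ is simply-connected, $H^5(Y)=0$, and so $\varphi(x)\varphi(u)=0$. This proves \eqref{goal}.

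\step{Step 4:} Let $M$ be as in Theorem~\ref{thm1}, and put $q=n-6$. We will construct $A=A(V,F,U)$ and a homomorphism of graded algebras
\[
\theta\colon H^*(M)\longrightarrow\Q\oplus\big(A^{>0}\otimes H^*(T^q)\big)
\]
which is non-zero in degree $n$. Composing it with $\varphi\otimes\mathrm{id}$ and applying Lemma~\ref{realize} then finishes the proof.

Let $\omega\in H^n(M)$ have integral $1$. The space $\bar H=\bigoplus_{0<i<n}H^i(M)$ lies in degrees $2,\dots,n-2$, and the pairing $\langle g,g'\rangle=\int_M gg'$ is non-degenerate on it. Let $P\subset\bar H$ be spanned by $H^{n-2}(M)$ and by all products of two homogeneous elements of $\bar H$ of total degree less than $n$. Then $P$ lies in degrees $4,\dots,n-2$. It is isotropic, since fourfold products vanish and $P$ contains nothing in degree $2$. Hence there is a graded splitting
\[
\bar H=G\oplus W\oplus P,
\]
where $G$ is isotropic and dual to $P$, and $W=(G\oplus P)^\perp$. Here $G$ lies in degrees $2,\dots,n-4$, and $W$ lies in degrees $3,\dots,n-3$ because $H^{n-2}(M)\subset P$. The multiplication is described by two rules:
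\begin{equation}\label{rules}
G\cdot G\subset P,\qquad\qquad wg=\langle w,g\rangle\,\omega\quad\text{for } w\in W\oplus P,\ g\in\bar H .
\end{equation}
The first holds since $G$ is isotropic. For the second, note that $W\oplus P=P^\perp$. So if $wg$ has degree less than $n$, then $\langle wg,g'\rangle=\langle w,gg'\rangle=0$ for every $g'$ of complementary degree, and thus $wg=0$.

For $I\subset\{1,\dots,q\}$, let $\tau_I\in H^{|I|}(T^q)$ be the corresponding product of standard generators, in increasing order. Let $\tau$ be the product of all of them, with $\int\tau=1$. Put
\[
V=\bigoplus_{I\subset\{1,\dots,q\}}G^{|I|+2},
\]
and write $g_I$ for the copy of $g\in G^{|I|+2}$ in the summand indexed by $I$. Define
\[
F(g_I,g'_J,g''_K)=\int_{T^q}\tau_I\tau_J\tau_K\cdot\int_M gg'g''.
\]
Interchanging two arguments changes both integrals by the same sign, so $F$ is symmetric. For $w\in P^{|R|+4}$, define $w_R\in V^*$ by
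\[
w_R(g_K)=\int_{T^q}\tau_R\tau_K\cdot\int_M wg .
\]
Now set $\theta(1)=1$ and $\theta(\omega)=q!\;\omega_A\otimes\tau$, and for $g\in G^i$ and $w\in P^d$ set
\[
\theta(g)=(i-2)!\sum_{|I|=i-2}g_I\otimes\tau_I,\qquad \theta(w)=(d-4)!\sum_{|R|=d-4}w_R\otimes\tau_R .
\]

Let $g\in G^i$ and $g'\in G^j$. If $I$ and $J$ are disjoint with union $R$, the definitions give
\[
(g_I\otimes\tau_I)(g'_J\otimes\tau_J)=(gg')_R\otimes\tau_R ,
\]
since the sign in $\tau_I\tau_J=\pm\tau_R$ occurs twice. If $I$ and $J$ meet, this product is zero. Each $R$ of size $i+j-4$ arises in $\binom{i+j-4}{i-2}$ ways. Hence $\theta(g)\theta(g')=\theta(gg')$, where both sides vanish if $i+j>n-2$.

Next let $w\in P^d$ and $g\in G^i$. The product $(w_R\otimes\tau_R)(g_I\otimes\tau_I)$ vanishes unless $R$ and $I$ are complementary, which forces $d+i=n$. In that case it equals $\langle w,g\rangle\,\omega_A\otimes\tau$. There are $\binom{q}{d-4}$ such pairs, so $\theta(w)\theta(g)=\langle w,g\rangle\,\theta(\omega)$, as required by \eqref{rules}.

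To define $\theta$ on $W$, embed $W$ in its orthogonal sum with a copy of itself carrying the opposite form. This sum is split. That is, it is an orthogonal sum of planes with homogeneous bases $f_j,f_j'$ such that $\langle f_j,f_j'\rangle=1$ and $\langle f_j,f_j\rangle=\langle f'_j,f'_j\rangle=0$. Let $U$ have a symplectic basis $u_j,u_j'$ indexed by these planes. For each $j$ choose $I_j$ of size $\deg f_j-3$, with complement $I_j^c$, and put
\[
\theta(f_j)=u_j\otimes\tau_{I_j},\qquad \theta(f_j')=\pm\,q!\;u_j'\otimes\tau_{I_j^c},
\]
with the sign for which $\theta(f_j)\theta(f'_j)=\theta(\omega)$. All other products among these classes vanish. Hence $\theta(w)\theta(w')=\langle w,w'\rangle\,\theta(\omega)$ for $w,w'\in W$.

Finally, $\theta(G)\theta(W)$, $\theta(P)\theta(W)$ and $\theta(P)\theta(P)$ vanish, because $V\cdot U$, $V^*\cdot U$ and $V^*\cdot V^*$ vanish in $A$. This agrees with \eqref{rules}, so $\theta$ is multiplicative. \qed

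\section{Proof of Theorem \ref{thm2}}

The obstruction comes from a fact about matrices. The relations below define a three-dimensional Sklyanin algebra \cite{ATV}, and the centrality of the squares is well known in that setting. We include the short proof.

\begin{lemma}\label{trace}
Let $X,Y,Z$ be endomorphisms of a finite-dimensional complex vector space such that
\[
YZ+ZY=4X^2,\qquad ZX+XZ=4Y^2,\qquad XY+YX=4Z^2 .
\]
Then $\tr X^3=0$.
\end{lemma}

\begin{proof}
We have $[X^2,Y]=[X,XY+YX]=-4[Z^2,X]$. Applying this identity and its two cyclic permutations gives $[X^2,Y]=-64[X^2,Y]$, so $[X^2,Y]=0$. The relations are invariant under all permutations, so each of $X^2,Y^2,Z^2$ commutes with $X,Y,Z$.

Traces add over composition factors. We may therefore assume that the action is irreducible, so that $X^2=a$, $Y^2=b$ and $Z^2=c$ are scalars. If $a=0$ we are done. Otherwise
\[
Y'=Y-\tfrac{2c}{a}X\qquad\text{and}\qquad Z'=Z-\tfrac{2b}{a}X
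\]
anticommute with $X$, and
\[
Y'^2=b-\tfrac{4c^2}{a},\qquad Z'^2=c-\tfrac{4b^2}{a},\qquad Y'Z'+Z'Y'=4a-\tfrac{8bc}{a}.
\]
These three scalars do not all vanish. Indeed, the last would give $a^2=2bc\neq0$, and the first two would then give $a^2=16bc$. So some linear combination of $Y'$ and $Z'$ is invertible. It conjugates $X^3$ to $-X^3$, and hence $\tr X^3=0$.
\end{proof}

\step{Step 1:} We describe the manifold. By Wall \cite{Wall}, a symmetric trilinear form $\mu$ on a lattice, together with a linear form $p_1$, is realized by a closed simply-connected spin $6$--manifold provided that
\[
\mu(v,v,w)\equiv\mu(v,w,w)\bmod 2\qquad\text{and}\qquad p_1(v)\equiv4\mu(v,v,v)\bmod 24
\]
for all $v,w$. These conditions hold if $p_1=0$ and $\mu$ is divisible by $6$. So there is such a manifold $M_0$ for which $H^2(M_0)$ has a basis $x,y,z$ with
\[
\int x^3=\int y^3=\int z^3=6,\qquad \int xyz=12,
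\]
and with all other cubic monomials equal to zero. By Poincar\'e duality,
\begin{equation}\label{hesse}
yz=2x^2,\qquad zx=2y^2,\qquad xy=2z^2 .
\end{equation}
Let $M=\cs_{19}M_0$, and write $x_s,y_s,z_s$ for the classes of the $s$th summand. For $\lambda\in\Q^{19}$, the classes $x_\lambda=\sum\lambda_sx_s$, $y_\lambda=\sum\lambda_sy_s$ and $z_\lambda=\sum\lambda_sz_s$ again satisfy \eqref{hesse}, and $\int x_\lambda^3=6\sum\lambda_s^3$.

\step{Step 2:} Let $f\colon\Sigma_1\x\Sigma_2\x\Sigma_3\to M$ be a map from a product of closed oriented surfaces. Put $U_i=H^1(\Sigma_i)$, and let $\sigma_i\in H^2(\Sigma_i)$ be the orientation class, so that $uu'=\langle u,u'\rangle\sigma_i$ on $U_i$. The second cohomology of the product is the direct sum of the span of $\sigma_1,\sigma_2,\sigma_3$ and of
\[
\mathcal U=U_1U_2\oplus U_2U_3\oplus U_3U_1 .
\]
Requiring that $f^*x_\lambda$, $f^*y_\lambda$ and $f^*z_\lambda$ lie in $\mathcal U$ imposes nine linear conditions on $\lambda$. They define a subspace $\mathcal K\subset\Q^{19}$ of dimension at least $10$.

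We claim that $\sum\lambda_s^3\neq0$ for some $\lambda\in\mathcal K$. Suppose not. Let $J$ be the set of coordinates which do not vanish identically on $\mathcal K$, and pick $\lambda\in\mathcal K$ with $\lambda_s\neq0$ for all $s\in J$. By polarization, $\mathcal K$ is isotropic for the non-degenerate bilinear form $\sum_{s\in J}\lambda_s\mu_s\mu'_s$ on $\Q^J$. Then $\dim\mathcal K\leq 9$, a contradiction. Fix $\lambda$ as in the claim.

\step{Step 3:} Take indices modulo $3$. Identify $U_iU_{i+1}$ with $\operatorname{Hom}(U_{i+1},U_i)$ by sending $uu'$ to the map $u''\mapsto\langle u',u''\rangle u$. In this way each $v=v_{12}+v_{23}+v_{31}\in\mathcal U$ defines an endomorphism $\rho(v)$ of $U_1\oplus U_2\oplus U_3$.

For $v,w\in\mathcal U$, the K\"unneth component of $vw$ in $U_1\sigma_2U_3$ is $v_{12}w_{23}+w_{12}v_{23}$. Under the analogous identification of $U_1\sigma_2U_3$ with $\operatorname{Hom}(U_3,U_1)$, this is the restriction of $\rho(v)\rho(w)+\rho(w)\rho(v)$ to $U_3$. The same holds after permuting the indices cyclically. Therefore \eqref{hesse} implies that
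\[
X=\rho(f^*x_\lambda),\qquad Y=\rho(f^*y_\lambda),\qquad Z=\rho(f^*z_\lambda)
\]
satisfy the hypotheses of Lemma~\ref{trace}.

On the other hand, $v^3=6\,v_{12}v_{23}v_{31}$ for $v\in\mathcal U$. Checking on decomposable tensors shows that the trace of $\rho(v)^3$ on each $U_i$ is $-\int v_{12}v_{23}v_{31}$. So $\int v^3=-2\tr\rho(v)^3$, and we conclude that
\[
\deg f\cdot 6\sum\lambda_s^3=\int f^*x_\lambda^3=-2\tr X^3=0 .
\]
Thus $\deg f=0$. In particular, $[M]$ is not a linear combination of images of fundamental classes of products of surfaces. \qed

\section{Ancillary Remarks}

\begin{rk}[Variations]
Passing to the universal cover shows that every closed oriented $6$--manifold with finite fundamental group is dominated by a projective threefold. Some condition on the fundamental group is needed, since closed hyperbolic $6$--manifolds are not K\"ahler dominated \cite{CT}.

There is also a version for homology classes. Every class in $H_6(X;\Q)$, for $X$ a simply-connected space, is a rational multiple of the image of the fundamental class of a closed simply-connected manifold \cite[Corollary 3.2]{CL}. By Theorem~\ref{thm1}, this manifold can be taken to be a projective threefold.
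\end{rk}

\begin{rk}[The need for stabilization]
Blow-ups do not change $h^{2,0}$, and neither do the coverings of Step 2 in the proof of Theorem~\ref{thm1}. So our threefold has $h^{2,0}(Y)=2p_g(S)$, which grows with $b_2(M)$. Some growth is unavoidable. Suppose that a K\"ahler threefold $Y$ with K\"ahler class $\kappa$ dominates $\cs_j(S^2\x S^4)$. Then $H^2(Y)$ contains a $j$--dimensional isotropic subspace for the form $\int vw\kappa$. By the Hodge index theorem, this form is non-degenerate of positive index $2h^{2,0}(Y)+1$. Hence $2h^{2,0}(Y)+1\geq j$. In particular, rationally connected threefolds cannot serve in Theorem~\ref{thm1}.
\end{rk}

\begin{rk}[Longer cup products]
The cancellation in Step 3 of the proof of Theorem~\ref{thm1} works because the errors are curve classes. For a class in $H^2$, vanishing on a connected curve is a linear condition on the class of the curve, and it can be met by complete intersections. In cup length four one would need surfaces on which prescribed classes restrict to zero, and ample complete intersections do not have this property. We do not know whether every formal closed simply-connected $8$--manifold is dominated by a K\"ahler manifold.
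\end{rk}

\end{document}
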